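\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}
\title[A short proof of Griesmer's sumset theorem]{A short proof of Griesmer's theorem on sumsets of dense sets and sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griesmer proved that $A+B$ is piecewise Bohr whenever $B\subset\Z$ has positive upper Banach density and $A\subset \Z$ has positive density along an equidistributed averaging sequence, and that $A+B$ is thick when the density of $A$ is $1.$ We derive both statements from Wiener's lemma and a partition of $\Z$ into finitely many sets. The proof needs no measure preserving system, no compactification of $\Z,$ and no Steinhaus lemma. The same inequality gives Griesmer's density refinements.
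\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Introduction}

\subsection{Large sets of integers and sumsets}

By the Steinhaus lemma, the sum of two sets of positive measure in a compact abelian group has an interior point. Jin \cite{Jin} discovered that large sets of integers behave in a similar way. We begin with the vocabulary needed for his theorem and its successors.

\begin{notation}
For $A,B\subset\Z$ and $t\in \Z,$ put $A+B=\{a+b:a\in A,b\in B\}$ and $A+t=A+\{t\}.$ Intervals are intervals of integers, and $\T=\mathbb R/2\pi\Z.$
\end{notation}

\begin{definition}
A set $S\subset \Z$ has \textit{upper Banach density}
$$
d^*(S):=\lim_{N\to\infty}\max_{x\in\Z}\frac{|S\cap[x+1,x+N]|}{N}.
$$
We call $S$
\begin{enumerate}
\item[$\bullet$] \textit{thick} if it contains arbitrarily long intervals;
\item[$\bullet$] \textit{syndetic} if finitely many of its translates cover $\Z$;
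\item[$\bullet$] \textit{Bohr} if it contains a nonempty set $\{n:\operatorname{Re}P(n)>0\},$ where $P$ is a finite linear combination of the functions $n\mapsto e^{in\theta},$ $\theta\in\T$;
\item[$\bullet$] \textit{piecewise Bohr} (\textit{piecewise syndetic}) if it contains the intersection of a thick set with a Bohr (syndetic) set.
\end{enumerate}
\end{definition}

Jin proved that $A+B$ is piecewise syndetic when $d^*(A),d^*(B)>0.$ Bergelson, Furstenberg, and Weiss obtained more from the same hypothesis.

\begin{theorem}[\cite{BFW}, Theorem I]\label{BFWthm}
The sum of two subsets of $\Z$ of positive upper Banach density is piecewise Bohr.
\end{theorem}

Griesmer \cite{G1} showed that one summand may be very sparse. Following him, we call a sequence $(\nu_j)_{j\in\N}$ of probability measures on $\Z$ an \textit{equidistributed averaging sequence} if
$$
\hat\nu_j(\theta):=\int e^{in\theta}\,d\nu_j(n)\longrightarrow 0\qquad\text{for every }\theta\in\T\setminus\{0\},
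$$
and we put $d_\nu(A):=\limsup_{j\to\infty}\nu_j(A).$ The purpose of this article is to give a short proof of his main theorem.

\begin{theorem}[\cite{G1}, Theorem 1.4]\label{main}
Suppose that $(\nu_j)_{j\in\N}$ is an equidistributed averaging sequence, $A,B\subset\Z,$ and $d^*(B)>0.$
\begin{enumerate}
\item[1.] If $d_\nu(A)>0,$ then $A+B$ is piecewise Bohr.
\item[2.] If $d_\nu(A)=1,$ then $A+B$ is thick.
\end{enumerate}
\end{theorem}

Uniform measures on intervals of growing length are equidistributed, so Theorem \ref{main} contains Theorem \ref{BFWthm}. Uniform measures on $\{\lfloor n^{5/2}\rfloor:1\leq n\leq j\}$ are also equidistributed (see \cite{BKQW}), so $A$ may have upper Banach density $0.$

\subsection{Arithmetic progressions and density}

Griesmer also estimated the size of the structure found in $A+B.$ We recover these estimates as well.

\begin{theorem}[\cite{G1}, Theorems 1.6 and 3.1]\label{refined}
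In the setting of Theorem \ref{main}, assume $d_\nu(A)>0$ and put $\gamma=\max\{d_\nu(A),d^*(B)\}.$
\begin{enumerate}
\item[1.] For all $k\in\N$ and $\varepsilon>0,$ the integers $d$ satisfying
$$
d^*\Bigl(\bigcap_{l=0}^k\bigl((A+B)-ld\bigr)\Bigr)>\gamma-\varepsilon
$$
form a Bohr set, which contains positive integers.
\item[2.] There is a compact metric abelian group $Z,$ with Haar probability measure $m$ and an element $\tau$ generating a dense subgroup, with the following property. For every $\varepsilon>0$ there are an open set $U\subset Z$ and a thick set $S\subset\Z$ such that $m(U)>\gamma-\varepsilon$ and
$$
A+B\supset S\cap\{n:n\tau\in U\}.
$$
\end{enumerate}
\end{theorem}

In our proof, $Z$ and $\tau$ depend only on $A$ and $(\nu_j)_{j\in\N}.$

\begin{remark}
The proof in \cite{G1} replaces $B$ by a subset of an ergodic system and projects to the Kronecker factor. It identifies a weak limit there as a convolution, applies the Steinhaus lemma, and returns to $\Z$ along an orbit. Bj\"orklund and Fish \cite{BF} extended Part 1 of Theorem \ref{main} to countable groups, using the Stone--\v Cech and Bohr compactifications and again a convolution on a compact group. Griesmer's later preprint \cite{G2} dispenses with dynamics and obtains finer information, by relating sumsets to level sets of convolutions on compact groups; we have not compared its proofs with ours in detail. The argument given here constructs no compact model for $A,$ $B,$ or $A+B$ in proving Theorem \ref{main}.

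When both summands are dense, there are very short proofs of Jin's theorem by Beiglb\"ock \cite{Be} and Di Nasso \cite{DN}. Beiglb\"ock also deduces Theorem \ref{BFWthm} from F\o lner's theorem on sets $C-C$ with $d^*(C)>0.$ His set $C$ is formed by intersecting shifts of the two summands, and it has Banach density $0$ as soon as one of them does.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed. The role of Wiener's lemma is pointed out in Section 5 of \cite{G1}. Limits of the $\nu_j$ are treated as means on Fourier--Stieltjes transforms in \cite{BF}. The closest relative of our Lemma \ref{shift} is in the work of Bj\"orklund and Griesmer \cite{BG} on $A+B-B,$ where a Bohr set is built from the Fourier coefficients of $A$ with respect to such a mean. Finding a translate of a finite set $F$ in a sumset by almost-periodicity goes back to Bourgain \cite{Bo}; the version of Croot, \L aba, and Sisask \cite{CLS} loses a factor $|F|^{1/p}.$

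What we add is the form of the estimate in Lemma \ref{shift}, together with the partition to which it is applied. The error attached to each cell is proportional to the density of that cell, so the total error does not grow with $|F|.$
\end{remark}

\subsection{Outline of the article}

Section \ref{preliminaries} records three standard facts, with proofs. Theorem \ref{main} is proved in Section \ref{proofmain}, by way of Proposition \ref{translates}, which places a translate of every finite subset of a fixed Bohr set inside $A+B.$ Section \ref{density} proves Theorem \ref{refined} and is not needed for Theorem \ref{main}. Beyond basic measure theory and Hilbert space theory, the proof of Theorem \ref{main} quotes only Herglotz's theorem and the existence of a nonprincipal ultrafilter.

\section{Preliminaries from harmonic analysis}\label{preliminaries}

\subsection{Means}\label{means}

Write $\LIM$ for the limit along a fixed nonprincipal ultrafilter on $\N.$ It is a positive linear functional on bounded sequences, and it agrees with the ordinary limit when that exists.

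Given $B\subset\Z,$ choose intervals $J_j$ with $|J_j|=j$ and $|B\cap J_j|/j\to d^*(B).$ For bounded $f:\Z\to\mathbb C$ define
$$
M(f):=\LIM_j\frac1j\sum_{x\in J_j}f(x),
$$
and write $M(D)$ for $M(1_D).$ Then $M$ is linear, positive, and translation invariant. Moreover $M(\Z)=1,$ $M(B)=d^*(B),$ and $M(D)\leq d^*(D)$ for every $D\subset\Z.$

\subsection{Fourier--Stieltjes transforms}

For a complex Borel measure $\sigma$ on $\T,$ let $\hat\sigma(n)=\int e^{in\theta}\,d\sigma(\theta).$ Let $\mathcal B$ be the vector space of all such functions $\hat\sigma$ on $\Z.$ Herglotz's theorem (\cite{K}, Section I.7) states that $r:\Z\to\mathbb C$ is the transform of a finite positive measure if $\sum_{n,n'}z_n\overline{z_{n'}}\,r(n-n')\geq0$ for every finitely supported sequence $(z_n).$

\begin{lemma}\label{correlation}
For every $D\subset \Z,$ the function
$$
\varphi_D(n):=M\bigl(D\cap(B+n)\bigr)
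$$
belongs to $\mathcal B.$
\end{lemma}

\begin{proof}
For bounded $f$ put $r_f(n)=M\bigl(f\cdot\overline{f(\cdot-n)}\bigr).$ By invariance of $M,$
$$
\sum_{n,n'}z_n\overline{z_{n'}}\,r_f(n-n')=M\Bigl(\Bigl|\sum_n z_nf(\cdot+n)\Bigr|^2\Bigr)\geq0,
$$
so $r_f\in\mathcal B.$ Polarization gives $\varphi_D=\frac14\sum_{k=0}^3i^k\,r_{1_D+i^k1_B}.$
\end{proof}

Let $\ell^2(\T)$ be the Hilbert space of square-summable functions on the set $\T.$ We record the atoms of $\sigma$ in the function $\dot\sigma(\theta):=\sigma(\{\theta\}),$ which lies in $\ell^2(\T).$ The next statement is Wiener's lemma, with its usual proof.

\begin{lemma}\label{wiener}
If $(\nu_j)_{j\in\N}$ is an equidistributed averaging sequence, then
$$
\int\hat\sigma\,d\nu_j\to\dot\sigma(0)\qquad\text{and}\qquad\int|\hat\sigma|^2\,d\nu_j\to\|\dot\sigma\|_2^2 .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, the two integrals equal $\int\hat\nu_j\,d\sigma$ and $\iint\hat\nu_j(\theta-\theta')\,d\sigma(\theta)\,d\bar\sigma(\theta').$ Since $|\hat\nu_j|\leq1$ and $\hat\nu_j\to1_{\{0\}}$ pointwise, they tend to $\dot\sigma(0)$ and to $\int\dot\sigma\,d\bar\sigma=\|\dot\sigma\|_2^2$ by dominated convergence.
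\end{proof}

\subsection{Bohr sets in $\Z$}

For $c\in\ell^2(\T)$ define
$$
\omega_c(t):=\Bigl(\sum_{\theta\in\T}|c(\theta)|^2\,|e^{it\theta}-1|^2\Bigr)^{1/2},\qquad t\in\Z.
$$
The number $\omega_c(n-y)$ is the distance in $\ell^2(\T)$ between $c(\theta)e^{in\theta}$ and $c(\theta)e^{iy\theta}.$ It is therefore a translation invariant pseudometric on $\Z.$

\begin{lemma}\label{balls}
Let $\delta>0.$ Each ball $\{n:\omega_c(n-y)<\delta\}$ is a Bohr set, and finitely many of these balls cover $\Z.$
\end{lemma}

\begin{proof}
Choose a finite $\Gamma\subset\T$ with $4\sum_{\theta\notin\Gamma}|c(\theta)|^2<\delta^2/2,$ and let $Q$ be the trigonometric polynomial $Q(t)=\sum_{\theta\in\Gamma}|c(\theta)|^2|e^{it\theta}-1|^2.$ The ball about $y$ contains $\{n:\delta^2/2-Q(n-y)>0\},$ which contains $y.$ Finitely many of these smaller sets already cover $\Z,$ because the vectors $(c(\theta)e^{in\theta})_{\theta\in\Gamma}$ form a bounded, hence totally bounded, subset of $\mathbb C^\Gamma.$
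\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

From now on, fix an equidistributed averaging sequence $(\nu_j)_{j\in\N}$ and a set $A$ with $\alpha:=d_\nu(A)>0.$ After passing to a subsequence, we may assume that $\nu_j(A)\to\alpha.$

\subsection{Reduction to finite sets}

\begin{proposition}\label{translates}
There exists $c\in\ell^2(\T),$ with $\|c\|_2\leq1$ and $c(0)=\alpha,$ for which the following holds. If $\beta:=d^*(B)>0$ and $F$ is a finite subset of $\{t:\omega_c(t)<\alpha\beta\},$ then $A+B$ contains a translate of $F.$
\end{proposition}

We first explain why this suffices, and prove the proposition in Subsection \ref{postponed}.

\begin{proof}[Proof of Theorem \ref{main}]
Part 1. For each $k\in\N,$ Proposition \ref{translates} gives $x_k\in\Z$ with
$$
x_k+\{t:|t|\leq k,\ \omega_c(t)<\alpha\beta\}\subset A+B.
$$
By Lemma \ref{balls}, some ball $V$ of radius $\alpha\beta/2$ contains $x_k$ for all $k$ in an infinite set $K.$ If $k\in K$ and $n\in V,$ then $\omega_c(n-x_k)<\alpha\beta.$ Hence $A+B$ contains the intersection of the Bohr set $V$ with the thick set $\bigcup_{k\in K}[x_k-k,x_k+k].$

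Part 2. If $\alpha=1,$ then $c(0)=1$ and $\|c\|_2\leq1$ force $c$ to vanish away from $0.$ Thus $\omega_c\equiv0,$ and we may take any interval for $F.$
\end{proof}

\subsection{Proof of Proposition \ref{translates}}\label{postponed}

For bounded $\varphi:\Z\to\mathbb C$ put
$$
L(\varphi):=\LIM_j\int_A\varphi\,d\nu_j .
$$
This is a positive linear functional with $L(1)=\alpha,$ and $L(\varphi)=0$ whenever $\varphi$ vanishes on $A.$ We show that on $\mathcal B$ it is nearly invariant under a Bohr set of translations.

\begin{lemma}\label{shift}
There exists $c\in\ell^2(\T),$ with $\|c\|_2\leq1$ and $c(0)=\alpha,$ such that for all $\varphi\in\mathcal B$ and $t\in\Z,$
$$
\bigl|L(\varphi)-L\bigl(\varphi(\cdot-t)\bigr)\bigr|\leq\omega_c(t)\,\|\varphi\|_\infty .
$$
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and Lemma \ref{wiener} give
\begin{equation}\label{CS}
|L(\hat\sigma)|\leq\lim_{j\to\infty}\Bigl(\int|\hat\sigma|^2\,d\nu_j\Bigr)^{1/2}=\|\dot\sigma\|_2\leq\|\hat\sigma\|_\infty .
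\end{equation}
Hence $\dot\sigma\mapsto L(\hat\sigma)$ is a well-defined linear functional of norm at most $1$ on a dense subspace of $\ell^2(\T).$ It is therefore represented by some $c\in\ell^2(\T)$ with $\|c\|_2\leq1$:
$$
L(\hat\sigma)=\sum_\theta c(\theta)\dot\sigma(\theta)\qquad\text{for every }\sigma.
$$
Taking for $\sigma$ the unit mass at $0$ shows that $c(0)=\alpha.$ Since $\hat\sigma(\cdot-t)$ is the transform of $e^{-it\theta}\,d\sigma(\theta),$
$$
\bigl|L(\hat\sigma)-L\bigl(\hat\sigma(\cdot-t)\bigr)\bigr|=\Bigl|\sum_\theta c(\theta)(1-e^{-it\theta})\dot\sigma(\theta)\Bigr|\leq\omega_c(t)\|\dot\sigma\|_2 .
$$
The last inequality in (\ref{CS}) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{translates}]
Take $c$ from Lemma \ref{shift}. Given $B,$ let $M$ and $\varphi_D$ be as in Section \ref{preliminaries}. For any nonempty finite $F\subset\Z,$ put
$$
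G_F:=\{x:x+F\subset A+B\}.
$$
Partition $\Z\setminus G_F$ into sets $D_t,$ $t\in F,$ by placing $x$ in $D_t$ when $t$ is the least element of $F$ with $x+t\notin A+B.$

The set $D_t+t$ misses $B+a$ for each $a\in A,$ so by invariance of $M,$
$$
\varphi_{D_t}(a-t)=M\bigl((D_t+t)\cap(B+a)\bigr)=0\qquad(a\in A).
$$
Thus $L\bigl(\varphi_{D_t}(\cdot-t)\bigr)=0.$ As $0\leq\varphi_{D_t}\leq M(D_t),$ Lemmas \ref{correlation} and \ref{shift} yield
$$
L(\varphi_{D_t})\leq\omega_c(t)\,M(D_t).
$$
Now $\varphi_{G_F}+\sum_{t\in F}\varphi_{D_t}=\varphi_\Z$ is the constant $\beta,$ and $\sum_{t\in F}M(D_t)\leq1.$ Applying $L,$ we obtain
\begin{equation}\label{key}
\alpha\beta\leq L(\varphi_{G_F})+\max_{t\in F}\omega_c(t).
\end{equation}
If the maximum is less than $\alpha\beta,$ then $L(\varphi_{G_F})>0,$ so $G_F$ is nonempty.
\end{proof}

\section{Proof of Theorem \ref{refined}}\label{density}

We keep the notation of Section \ref{proofmain}, so that $\gamma=\max\{\alpha,\beta\}.$ Inequality (\ref{key}) also bounds the density of $G_F$ from below.

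\begin{lemma}\label{many}
Let $\varepsilon>0$ and $\delta=\frac{\varepsilon}{2}\min\{\alpha,\beta\}.$ If $F$ is a nonempty finite subset of $\{t:\omega_c(t)<\delta\},$ then $d^*(G_F)\geq\gamma-\varepsilon/2.$
\end{lemma}

\begin{proof}
Write $G=G_F.$ Since $\varphi_G\leq M(G),$ we have $L(\varphi_G)\leq\alpha M(G).$ Next, by Lemmas \ref{correlation} and \ref{wiener}, the averages of $\varphi_G$ have the same limit along every equidistributed averaging sequence. As $\varphi_G\geq0,$ it follows that
$$
L(\varphi_G)\leq\lim_{j\to\infty}\int\varphi_G\,d\nu_j=\lim_{N\to\infty}M\Bigl(1_G\cdot\frac1N\sum_{n=1}^N1_{B+n}\Bigr)\leq\beta M(G).
$$
The last step uses $\sup_x\frac1N\sum_{n=1}^N1_{B+n}(x)\to d^*(B).$ Now (\ref{key}) gives $\alpha\beta\leq\min\{\alpha,\beta\}\,d^*(G)+\delta,$ and we divide by $\min\{\alpha,\beta\}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
Given $\varepsilon>0,$ let $\delta$ be as in Lemma \ref{many}.

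Part 1. If $\omega_c(d)<\delta/k,$ then $\omega_c(ld)<\delta$ for $0\leq l\leq k,$ so Lemma \ref{many} applies to $F=\{0,d,\dots,kd\}.$ By Lemma \ref{balls}, the set of such $d$ is Bohr and syndetic. In particular it contains positive integers.

Part 2. Let $Z$ be the completion of the group $\Z/\{t:\omega_c(t)=0\}$ in the invariant metric induced by $\omega_c,$ and let $\tau$ be the image of $1.$ This group does not depend on $\varepsilon$ or $B,$ and it is compact by Lemma \ref{balls}. Cover $Z$ by open sets $O_1,\dots,O_r$ of diameter less than $\delta,$ and let $f_1,\dots,f_r$ be a continuous partition of unity with $f_i=0$ outside $O_i.$

For $k\in\N,$ let $F_k=\{t:|t|\leq k,\ \omega_c(t)<\delta\}.$ By Lemma \ref{many} there is an interval $I_k$ of length $k$ such that $X_k:=G_{F_k}\cap I_k$ has at least $(\gamma-\varepsilon/2)k$ elements. Indeed, by tiling, the largest density of a set on an interval of length $k$ is at least its upper Banach density. The set of indices $i$ for which $O_i$ meets $\{x\tau:x\in X_k\}$ takes the same value $\mathcal I$ for all $k$ in some infinite set $K.$ Put
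$$
U=\bigcup_{i\in\mathcal I}O_i,\qquad S=\bigcup_{k\in K}I_k .
$$
The set $S$ is thick. If $k\in K,$ $n\in I_k,$ and $n\tau\in U,$ then $\omega_c(n-x)<\delta$ for some $x\in X_k.$ Hence $n\in x+F_k\subset A+B.$

Finally, $f=\sum_{i\in\mathcal I}f_i$ satisfies $0\leq f\leq1_U,$ and $f(x\tau)=1$ whenever $k\in K$ and $x\in X_k.$ Therefore
$$
m(U)\geq\int f\,dm=\lim_{k\in K}\frac1k\sum_{n\in I_k}f(n\tau)\geq\gamma-\varepsilon/2 .
$$
The equality here is Weyl's: it holds for characters of $Z$ by summing a geometric series, and for continuous functions by uniform approximation.
\end{proof}

\end{document}
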